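# A growth gap for cluster algebras, and growth rates in tubular type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every skew-symmetrizable cluster algebra has either polynomial growth or exponential growth rate greater than $5/4$. This constant cannot be replaced by $1.38$. For tubular cluster algebras the growth series is rational and the growth is purely exponential. In type $D_4^{(1,1)}$ we determine the rate exactly.

## 1. Results

Let $B$ be a skew-symmetrizable integer matrix and $\mathcal E(B)$ its exchange graph of unlabelled seeds. Let $b(r)$ be the number of seeds within $r$ mutations of an initial seed. The *growth rate*
$$\lambda=\liminf_{r\to\infty} b(r)^{1/r}$$
does not depend on the initial seed.

**Previous results.** Barot, Geiss and Jasso [BGJ] proved $\lambda>1$ for the tubular types $D_4^{(1,1)}$, $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$. Their mutation sequences give, for instance, $\lambda\ge\sqrt2$ for $D_4^{(1,1)}$ and $\lambda\geq 2^{1/10}$ for $E_7^{(1,1)}$.

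The strongest general result I know is due to Felikson, Shapiro, Thomas and Tumarkin [FSTT], building on [FoST, FeST1–3]. Every skew-symmetrizable cluster algebra has polynomial growth or satisfies $\lambda>1$, and those of polynomial growth are classified. The relevant symmetry groups in tubular type are described in [BKL, GK]. Rafi and Tao [RT] proved a uniform *upper* bound for growth rates of flip graphs of surfaces. These works give no universal lower bound, and do not compute the rate of any tubular type.

**New results.**

**Theorem A.** *A skew-symmetrizable cluster algebra, of any rank and with any coefficients, either has polynomial growth or satisfies $\lambda>5/4$. In particular, $\lambda>5/4$ for all tubular cluster algebras.*

**Theorem B.** *For the sphere with four holes and one marked point on each,*
$$5/4<\lambda\le\limsup b(r)^{1/r}<1.38 .$$

Thus the optimal constant in Theorem A lies between $1.25$ and $1.38$.

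**Theorem C.** *Consider a tubular cluster algebra with any initial seed.*

*(a) The series $\sum b(r)x^r$ is rational, $\lambda$ is an algebraic integer, and $C^{-1}\lambda^r\le b(r)\le C\lambda^r$ for some constant $C$.*

*(b) In type $D_4^{(1,1)}$ we have $\lambda=1/x=1.5744\ldots$, where $x\in(0,1)$ is the unique solution of*
$$x+\frac{x^4}{1-x^2}+2x^7+2x^{12}=1. \tag{1}$$

I do not determine the optimal constant in Theorem A, or the exact rates in the three $E$ types.

## 2. Preliminaries

The *diagram* of $B$ has an arrow $i\to j$ of weight $|b_{ij}b_{ji}|$ whenever $b_{ij}>0$.

**Lemma 1.** *The graph $\mathcal E(B)$ depends only on the diagram of $B$. If $B'$ is a principal submatrix of $B$, then $\lambda(B)\ge\lambda(B')$.*

*Proof.* For any coefficients, a mutation sequence returns to its initial unlabelled seed exactly when its $C$-matrix is a permutation matrix [N]. Two matrices with the same diagram are conjugate by a positive diagonal matrix, and hence so are their $C$-matrices. These are integral with determinant $\pm1$, so if one is a permutation matrix, so is the other. For the second claim, freezing the remaining indices embeds $\mathcal E(B')$ in $\mathcal E(B)$. ∎

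**Lemma 2.** *Give each letter $k$ of a countable alphabet a positive integer cost $c(k)$. Suppose there is a map from words to seeds, with fibres of bounded size, sending $k_1\cdots k_h$ to a seed within distance $\sum c(k_i)$ of a fixed seed. If $\sum_k(4/5)^{c(k)}>1$, then $\lambda>5/4$.*

*Proof.* Choose a finite subalphabet and $x<4/5$ with $\sum x^{c(k)}\ge1$. The number $N(r)\geq1$ of its words of cost at most $r$ satisfies $N(r)\ge\sum N(r-c(k))$ for $r\ge\max c$. Induction gives $N(r)\ge x^{\max c}x^{-r}$. ∎

Define $T(u,v)=(u,u+v)$ and $J(u,v)=(v,u)$. On slopes $z=v/u$, the matrix $T^kJ$ acts by $z\mapsto k+1/z$. Each of the families
$$\{T^kJ:k\ge1\},\qquad \{T^{sk}J:k\in\mathbb Z\setminus 0\}\quad(s\ge2\text{ fixed}) \tag{2}$$
freely generates a monoid in $PGL_2(\mathbb Z)$. Indeed, the first family maps $(1,\infty)$ to pairwise disjoint bounded subintervals. The second does the same for $\{|z|>1\}\cup\{\infty\}$.

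Put $\ell(k)=\min(k,\,2+\lceil k/2\rceil)$ for $k\geq0$, and
$$\Phi(x)=\sum_{k\ge1}x^{\ell(k)}=x+x^2+x^3+x^4+\frac{2x^5}{1-x}.$$
At $x=4/5$ we have $\Phi=5.6384$, and
$$\frac{2x^{10}}{1-x}>1.07,\qquad 2x^8+2x^{11}(\Phi-x)>1.16,\qquad x^8(1+\Phi)>1.11. \tag{3}$$

## 3. Tubular and exceptional types

**Proposition 3.** *We have $\lambda>5/4$ for the four tubular types and for $X_6$, $X_7$, $G_2^{(*,+)}$, $G_2^{(*,*)}$, $F_4^{(*,+)}$, $F_4^{(*,*)}$.*

The proof combines the rank and degree vectors of [BGJ] with a tropical ping-pong argument in the spirit of [FSTT]. Twists at a double arrow are also used in [GK].

### 3.1 Labels and moves

Attach to each index $i$ a *label* $v_i\in\mathbb R^2/\pm$, so that the labels span $\mathbb R^2$. A *labelled mutation* at $k$ mutates $B$ and replaces $v_k$ by a vector $v_k'$ such that, for all linear forms $\xi$,
$$|\xi(v_k)|+|\xi(v_k')|=\max\Big(\sum_i[b_{ik}]_+|\xi(v_i)|,\ \sum_i[-b_{ik}]_+|\xi(v_i)|\Big). \tag{4}$$

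Here is a test for (4). Say that a list of labels *splits* a pair of independent vectors $(v,w)$ if, for suitable signs, its members lie in $\mathbb R_{\ge0}v+\mathbb R_{\ge0}w$ and sum to $v+w$. The sum of $|\xi|$ over the list is then at most $|\xi(v)|+|\xi(w)|$, with equality if $\xi(v)\xi(w)\ge0$.

So (4) holds if the in-neighbours and the out-neighbours of $k$, counted with multiplicity, split $(v_k,v_k')$ and $(v_k,-v_k')$ in some order. Every labelled mutation below passes this test, with one trivial exception: if $k$ has a single neighbour, labelled $2v_k$, then $v_k'=v_k$.

A *move $M$ of cost $c$*, for $M\in GL_2(\mathbb Z)$, is a sequence of at most $c$ labelled mutations taking $(B,(v_i))$ to $(\pm B,(Mv_i))$, up to renumbering. Condition (4) is invariant under linear maps and under $B\mapsto-B$. Hence moves can be inverted and composed, with costs adding. A move available $j$ labelled mutations away can be used at extra cost $2j$.

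Evaluate the subtraction-free expression of a cluster variable in $(\mathbb R,\max,+)$ at the initial values $|\xi(v_i)|$. By (4), the result is $|\xi(v)|$, where $v$ is its label. Thus the seed reached by a move $M$ determines the set $\{\pm Mv_i\}$, and hence determines $M$ up to boundedly many choices. Lemma 2 therefore applies to any family (2) realised by moves.

### 3.2 Types $D_4^{(1,1)}$, $X_6$ and $X_7$

For $D_4^{(1,1)}$ take $a\Rightarrow b$ and $b\to i\to a$ for $i=1,\dots,4$. Use the labels $a=(1,-1)$, $b=(1,1)$, $i=(0,1)$. Mutation at $a$ gives the label $(1,3)$ and is a move $T^2$. Mutation at all four vertices $i$ gives them the label $(1,0)$ and is a move $J$. So $T^{2k}J$ costs $4+|k|$, and the first inequality in (3) suffices.

For $X_6$ take
$$o\to a\Rightarrow b\to o,\qquad o\to c\Rightarrow d\to o,\qquad l\to o,$$
with labels $a=b=l=(0,1)$, $o=(0,2)$, $c=(1,1)$, $d=(1,0)$. Mutation at $c$ gives $(1,-1)$ and is a move $T^{-1}$. Starting again from the initial quiver, mutate as follows.

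| vertex | in-neighbours | out-neighbours | new label |
|---|---|---|---|
| $o$ | $b,d,l$ | $a,c$ | $(1,0)$ |
| $b$ | $a,o$ | $c$ | $(1,0)$ |
| $a$ | $b,d,l$ | $c,o$ | $(2,0)$ |

The result is $a\to b\Rightarrow o\to a$, $\ a\to l\Rightarrow c\to a$, $\ a\to d$. This is the opposite of the initial quiver, with labels transformed by $J$. So $T^kJ$ costs $3+k$, and $\sum_{k\ge1}(4/5)^{3+k}>2$.

Type $X_7$ contains $X_6$, so Lemma 1 covers it.

### 3.3 The three $E$ types

Start with arrows $o\to i$ for $i=1,2,3,4$. For each pair with $w_{ij}>0$ in the table below, add a vertex $z_{ij}$ with arrows $i\to z_{ij}$, $j\to z_{ij}$ and $z_{ij}\to o$. For each listed tail add an arrow $t_{ij}\to z_{ij}$.

| type | nonzero $w_{ij}=w_{ji}$ | tails | $p=\sum_{i<j}w_{ij}$ |
|---|---|---|---|
| $E_6^{(1,1)}$ | $w_{12}=w_{13}=w_{23}=1$ | none | 3 |
| $E_7^{(1,1)}$ | $w_{12}=w_{13}=2$ | $t_{12},t_{13}$ | 4 |
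| $E_8^{(1,1)}$ | $w_{13}=w_{24}=w_{34}=2$ | $t_{13},t_{24}$ | 6 |

The types are confirmed below. Write $\langle s\rangle=(1,s-1)$, $\varepsilon=(0,1)$ and $w_i=\sum_jw_{ij}$. Then $T\langle s\rangle=\langle s+1\rangle$ and $T\varepsilon=\varepsilon$. Use the labels
$$o=2\langle0\rangle,\qquad i=\langle w_i/2\rangle,\qquad z_{ij}=w_{ij}\varepsilon,\qquad t_{ij}=\varepsilon.$$

**The move $J$.** Mutate at the following pairwise nonadjacent vertices and make the indicated renaming.

- $E_6^{(1,1)}$: mutate at $4$; exchange $k\leftrightarrow z_{ij}$ for $\{i,j,k\}=\{1,2,3\}$.
- $E_7^{(1,1)}$: mutate at $4,z_{12},z_{13}$; exchange $2\leftrightarrow t_{12}$ and $3\leftrightarrow t_{13}$.
- $E_8^{(1,1)}$: mutate at $z_{13},z_{24},z_{34}$; exchange $1\leftrightarrow t_{13}$ and $2\leftrightarrow t_{24}$.

When mutated, vertex $4$ keeps its label $(1,-1)$. Each mutated $z_{ij}$ has incoming labels of sum $(2,2)$ and outgoing label $(2,-2)$, and changes from $(0,2)$ to $(2,0)$. In each case we get the opposite quiver, with labels transformed by $J$.

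**Reaching a double arrow.** For $\{i,j,k\}=\{1,2,3\}$ write $y_k=z_{k4}$ and $z_k=z_{ij}$. Absent vertices are omitted throughout. From the initial quiver, mutate at $4,o,1,2,3$.

| vertex | in-neighbours | out-neighbours | new label |
|---|---|---|---|
| $4$ | $o$ | $y_1,y_2,y_3$ | $\langle-w_4/2\rangle$ |
| $o$ | $4,z_1,z_2,z_3$ | $1,2,3$ | $\langle p-w_4/2\rangle$ |
| $k=1,2,3$ | $4,z_k$ | $o,y_k$ | $\frac12(p+w_{k4}+w_{ij})\varepsilon$ |

The last row uses $w_k+w_4=p+w_{k4}-w_{ij}$. Apart from the tails, the arrows after the first two mutations are
$$4\to k\to o,\qquad o\to4,\qquad k\to y_k\to4,\qquad o\to z_k\to k.$$
After all five they are
$$4\Rightarrow o,\qquad o\to k\to4,\qquad k\to z_k\to y_k\to k. \tag{5}$$

In the first two cases, the branches starting at $1,2,3$ are paths with $(2,2,2)$ and $(1,3,3)$ vertices. In the third case, mutation at $z_{13}$ and then $t_{13}$ would turn them into paths with $(1,5,2)$ vertices. The orientations of these paths can be changed by sink and source mutations. So these are the standard quivers of the stated types.

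In (5) the labels of $1,2,3$ sum to $2p\varepsilon$. Mutation at $4$ therefore adds $2p\varepsilon$ to its label. After exchanging $4$ and $o$, it is a move $T^p$ of cost $1$. Thus $T^{pk}$ costs $10+|k|$ at the initial quiver.

For $E_6^{(1,1)}$, the last mutation of this move cancels against the mutation giving $J$. So $T^{3k}J$ costs $9+|k|$, and the first inequality in (3) gives $\lambda>5/4$.

**Half twists.** In the other two types $w_{14}=w_{23}=0$, so $w_1+w_4=w_2+w_3=p$. There are two ways to realise $T^{p/2}$.

First, mutate only at $4,o,2,3$. The arrows among $o,1,2,3,4$ are then $4\to1\to o$, $\ 4\to o$, and $o\to k\to4$ for $k=2,3$. No other vertex is adjacent to $4$, $1$ or $o$. The labels of $4,1,o$ increase in steps of $\frac p2\varepsilon$, and those of $2,3$ sum to $\frac{3p}2\varepsilon$.

Mutation at $4$ now adds $\frac{3p}2\varepsilon$ to its label. Renaming $(1,o,4)$ as $(4,1,o)$ shows that it is a move $T^{p/2}$. This quiver is one mutation away from (5), so here $T^{kp/2}$ costs $\ell(|k|)$. At the initial quiver it costs $8+\ell(|k|)$.

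Second, from the initial quiver mutate at $o$, giving the label $2\langle p/2\rangle$. Each $i\in\{1,2,3,4\}$ now has out-neighbour $o$, and its in-neighbours are the $z_{jk}$ with $i\notin\{j,k\}$. Mutating all four gives the labels $\langle p-w_i/2\rangle$. It restores the quiver, except that each $z_{jk}$ is attached to the complementary pair. Renumbering by $(14)(23)$ shows that this is a move $T^{p/2}$ of cost $5$.

Hence $T^{kp/2}J$ costs $8$ if $|k|=1$, and $11+\ell(|k|)$ if $|k|\geq2$. Since $p/2\ge2$, the second inequality in (3) gives $\lambda>5/4$.

### 3.4 Foldings

The four exceptional $G_2$ and $F_4$ diagrams are obtained by folding equal branches [FeST2, GK]: three branches of $D_4^{(1,1)}$, three or two branches of $E_6^{(1,1)}$, and two branches of $E_7^{(1,1)}$.

In our notation the folding groups are generated by $(123)$ or $(23)$, and they preserve labels. Along the moves $J$ and $T^{pk}$ (with $p=2$ for $D_4^{(1,1)}$), no orbit contains an arrow, and all arrows between two orbits have the same direction. The renumberings commute with the group. Hence mutation of a whole orbit is a single labelled mutation of the folded matrix $b_{IK}=\sum_{i\in I}b_{ik}$, where $k\in K$.

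For the foldings of $D_4^{(1,1)}$ and $E_6^{(1,1)}$, the cost of $T^{pk}J$ is therefore at most $9+|k|$. For the folding of $E_7^{(1,1)}$, reaching (5) takes four mutations and $J$ takes two. Two mutations at $4$ cancel, so $T^{4k}J$ costs $8+|k|$. The first inequality in (3) completes the proof of Proposition 3. ∎

## 4. The exact rate in type $D_4^{(1,1)}$

### 4.1 The flip graph

Here $\mathcal E$ is the graph of tagged triangulations of the four-punctured sphere [FoST]. The description by slopes below is close to that in [BMRV].

View the sphere as $\mathbb R^2/(z\mapsto\pm z+2\mathbb Z^2)$, punctured at the image of $\mathbb Z^2$. The arcs with distinct endpoints are straight, and there are two of each slope in $\mathbb Q\cup\{\infty\}$. Each loop encloses one such arc, and we give it the same slope. Affine maps act on slopes through $PGL_2(\mathbb Z)$. The four translations preserve slopes.

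Let $Y$ be the flip graph of ideal triangulations modulo translations. It is the quotient of $\mathcal E$ by the finite group generated by translations and changes of tags, so it has the same growth rate.

Name the punctures so that the arcs of slope $\infty$ are $PU,QV$, those of even integer slope are $PV,QU$, and those of odd integer slope are $PQ,UV$. Subscripts denote slopes. Write $[PU_\infty]$ for the arc together with the loop at its first endpoint $P$ that encloses it.

The arcs $PQ_{1}$ and $PQ_{-1}$ cut out two punctured digons, each with three states:

| | state $\infty$ | state $*$ | state $0$ |
|---|---|---|---|
| $U$-digon | $[PU_\infty]$ | $PU_\infty,QU_0$ | $[QU_0]$ |
| $V$-digon | $[QV_\infty]$ | $QV_\infty,PV_0$ | $[PV_0]$ |

A translation exchanges the digons. For the Farey edge $e=\{0,\infty\}$ and $q\in e$, we get vertices of $Y$
$$\alpha(e)=(*,*),\quad \alpha'(e)=(\infty,0),\quad \beta(q,e)=(q,*),\quad \gamma(q,e)=(q,q).$$
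For the Farey triangle $\Delta=\{0,1,\infty\}$, let $\tau(\Delta)$ consist of the six straight arcs of these slopes, and let $\tau'(\Delta)$ consist of $[PU_\infty],[PV_0],[PQ_1]$. Transport these definitions by $PGL_2(\mathbb Z)$.

**Lemma 4.** *These are all the vertices of $Y$. Ignoring loops and multiplicities, the edges are:*

- *$\tau(\Delta)\,$–$\,\alpha(e)$ and $\tau'(\Delta)\,$–$\,\alpha'(e)$, for $e\subset\Delta$;*
- *the edges from $\beta(q,e)$ to $\alpha(e)$, $\alpha'(e)$ and $\gamma(q,e)$;*
- *$\beta(q,e_j)\,$–$\,\beta(q,e_{j+1})$ and $\gamma(q,e_j)\,$–$\,\gamma(q,e_{j+2})$, where $(e_j)_{j\in\mathbb Z}$ lists the Farey edges at $q$ in order.*

*Proof.* Flips inside a digon join state $*$ to states $0$ and $\infty$. Flipping $PQ_{-1}$ in $\alpha(e)$, $\alpha'(e)$, $\beta(\infty,e)$, $\gamma(\infty,e)$ produces, respectively, $UV_1$, the loop at $P$ around $PQ_1$, $PV_2$, and $PQ_3$. All other flips are obtained from these by symmetry or reversal. So the list is closed under flips. It is complete because the flip graph is connected. ∎

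### 4.2 A distance formula

Fix a Farey edge $e_0$. For $e\ne e_0$, the triangles between $e_0$ and $e$ form maximal fans, with $k_1,\dots,k_h$ triangles and with *pivots* $q_1,\dots,q_h$. Write $e_0=\{q_0,q_1\}$ and $e=\{q_h,q_{h+1}\}$. The $i$-th fan runs from $\{q_{i-1},q_i\}$ to $\{q_i,q_{i+1}\}$. Each nonempty word $(k_1,\dots,k_h)$ of positive integers arises from exactly four edges $e$.

Put $f(0)=0$, $f(1)=2$, and $f(k)=2+\ell(k)$ for $k\ge2$. Thus
$$f(1),f(2),\ldots=2,4,5,6,7,7,8,8,9,9,\ldots$$
This function is nondecreasing and subadditive.

**Lemma 5.** *The distance from $\alpha(e_0)$ to $\alpha(e)$ in $Y$ is*
$$D(k_1,\dots,k_h)=\min_I\sum_{i\notin I}f\big(k_i+|I\cap\{i-1,i+1\}|\big).$$
*Here $I$ ranges over the subsets of $\{2,\dots,h-1\}$ that have no two consecutive elements and satisfy $k_i=1$ for all $i\in I$.*

*Proof.* Sending $\alpha'\mapsto\alpha$ and $\tau'\mapsto\tau$ is a graph retraction, so we may avoid primed vertices. By Lemma 4, between successive visits to $\alpha$-vertices a path turns the Farey edge through some number $k$ of triangles about one endpoint. The least cost of such a turn is $f(k)$.

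Say that a turn about $q$ *sweeps* the corners at $q$ of the triangles it passes. To cross a triangle between $e_0$ and $e$, a path must sweep either its corner at the pivot or both other corners. Choose one such option for each triangle, and call the triangle *direct* or *indirect* accordingly. Let $n(q)$ count the chosen corners at $q$. By monotonicity and subadditivity, the path has length at least $\sum_qf(n(q))$.

Minimise this sum over all assignments of options, using as few indirect triangles as possible. Suppose fan $i$ has $j\ge1$ indirect triangles. Making them direct adds at most $2j$ at $q_i$. It also removes all contributions at the $k_i-1$ interior vertices of the rim of the fan.

- If $j<k_i$, at least $j$ of these vertices contributed, and we save at least $2j$.
- If $j=k_i\ge2$, we save $4(k_i-1)\ge2j$.

So indirect triangles occur only in fans with $k_i=1$. If two consecutive fans are indirect, making both direct increases no $n(q)$. If the first fan is indirect, making it direct saves $2$ at $q_0$ and adds at most $2$. The same holds for the last fan.

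Hence the indirect fans form a set $I$ as stated, which proves the lower bound. Conversely, turning successively about the $q_i$ with $i\notin I$ realises the displayed sum. ∎

### 4.3 Proof of Theorem C(b)

Compute the minimum in Lemma 5 from left to right. After position $i$, let $D,D^+,D^-$ be the least partial sums under the respective conditions $i,i+1\notin I$; $\ i+1\in I$; and $i\in I$. Start from $(0,\infty,\infty)$. Reading a letter $k$ replaces these values by
$$\min\big(D+f(k),\,D^-+f(k+1)\big),\qquad \min\big(D+f(k+1),\,D^-+f(k+2)\big),\qquad \begin{cases}D^+&k=1,\\ \infty&k\ge2.\end{cases}$$

Future increments of $D$ depend only on the state $(D^+-D,\ \min(D^--D,0))$. The states are
$$S_j=(j,0)\quad(j=0,1,2),\qquad W_j=(2,-j)\quad(j=1,2),$$
and the initial state behaves like $S_2$. Put $\delta(k)=f(k+1)-f(k)$. This is $0$ for odd $k\ge5$ and $1$ for all other $k\ge2$. The transitions are as follows.

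- The letter $1$ costs $2$ and acts by $S_0\to W_2\to S_1\to W_1\to S_2\to S_2$.
- A letter $k\ge2$ takes each $S_j$ to $S_{\delta(k)}$ at cost $f(k)$.
- A letter $k\ge2$ takes $W_j$ to $S_{\delta(k+1)}$ at cost $f(k+1)-j$.

Weight each transition by $x^{\text{cost}}$. The transfer matrix is nonnegative and irreducible for $0<x<1$, and vanishes at $x=0$. By Perron–Frobenius, the radius of convergence of $\sum_{\text{words}}x^{D}$ is the least $x>0$ at which this matrix has eigenvalue $1$.

Let $Z_j$ be the coordinate at $S_j$ of a fixed vector, and put
$$R=\sum_{k\ge2}x^{f(k)}Z_{\delta(k)}=\frac{x^4Z_1+x^7Z_0}{1-x}.$$
Eliminating the coordinates at $W_1,W_2$ gives
$$\begin{aligned}Z_2&=R+x^2Z_2,\\ Z_1&=R+x^4Z_2+x(R-x^4Z_1),\\ Z_0&=R+x^4Z_1+(R-x^4Z_1)=2R.\end{aligned}$$
A nonzero solution exists exactly when
$$(1-x-2x^7)(1+x^5)=x^4\Big(1+x+\frac{x^4}{1-x^2}\Big).$$
This rearranges to (1), whose left side is increasing. The solution is $x=0.63515\ldots$. Every vertex of $Y$ is within distance $3$ of an $\alpha$-vertex, so $\limsup b(r)^{1/r}=1/x$. The limit exists by Theorem C(a), which is proved independently in Section 8. ∎

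## 5. Surfaces and orbifolds

A *feature* is a hole, a puncture or an orbifold point. Seeds correspond to tagged triangulations, and mutations to flips [FoST, FeST3]. We draw a pending arc together with the loop enclosing its orbifold point.

**Proposition 6.** *If a marked surface or orbifold has positive genus or at least four features, then $\lambda>5/4$.*

*Proof.* Cutting along arcs passes to a principal submatrix. Cut along loops parallel to the holes, so that each hole has one marked point. If necessary, cut along one more loop, bounding either a torus with no further feature or a disc with exactly three further features. By Lemma 1 it suffices to treat a torus with one feature and a sphere with four.

**Markers.** Shrink each hole to a puncture, and collapse the triangle on its boundary to an edge. A triangulation becomes a triangulation of the shrunken surface, with a *marker* on one half-edge at each former hole. An edge with both halves marked represents a quadrilateral, and we also record its diagonal. The ordinary flips become:

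1. flipping an unmarked edge;
2. sliding a marker to an adjacent half-edge at its vertex;
3. changing the diagonal of a doubly marked edge.

These are the cases in which the flipped arc borders zero, one or two boundary triangles. A marker alone on its edge may slide either way. The two markers on a doubly marked edge may leave towards opposite sides, and operation 3 exchanges these sides. Below, slides at genuine punctures are simply omitted.

**The torus, or the sphere with three orbifold points.** Use triangulations consisting of three arcs, respectively three pending arcs, whose slopes form a Farey triangle. Flipping one leads to the corresponding adjacent triangle. At most one slide is needed beforehand to clear the arc. So each step in the trivalent dual tree costs at most $2$, and $\lambda\ge\sqrt2$.

**The sphere with one or two orbifold points.** Use $\gamma(\infty,\{\infty,0\})$, where $U$ is an orbifold point and $P,Q$ are not. Place the markers of $P,Q$ on their loops. With $|k|$ flips of $PQ$-arcs we apply $T^{2k}$ to the slopes. To apply $J$, proceed as follows.

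- Slide the markers of $P,Q$ onto $PQ$-arcs: at most 2 flips.
- Change the $U$-digon from state $\infty$ to $0$: one flip of a pending arc.
- Change the $V$-digon from state $\infty$ to $0$: at most 3 flips. For a hole, flip the loop, slide the marker of $V$, and flip $QV_\infty$.
- Slide the markers of $P,Q$ onto the new loops: at most 3 flips, including a possible change of diagonal.

We obtain a configuration of the same kind. So $T^{2k}J$ costs at most $9+|k|$. The final triangulation determines the image of $\{\infty,0\}$, and the stabiliser of this edge is finite. Lemma 2 applies by (2) and the first inequality in (3).

**The sphere with no orbifold point.** Call a configuration *ready for $(q,q')$* if its triangulation is $\alpha(\{q,q'\})$, one vertex of degree four has its marker on slope $q'$, and the other three markers are on slope $q$.

Normalise so that $(q,q')=(\infty,0)$ and the distinguished vertex is $P$. Given $k\ge1$, do the following.

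- Flip $QU_0$ and then $PQ_{-1}$, reaching $\beta(\infty,\{\infty,1\})$. Slide the marker of $P$ from $PV_0$ onto the loop around $U$. This takes 3 flips.
- Go to $\beta(\infty,\{\infty,k\})$ in $\ell(k-1)$ flips, using Lemma 4. Only arcs of integer slope and a loop around $QV_\infty$ are flipped, and these are unmarked.
- Slide the marker of $P$ twice, onto the arc of slope $k$. Flip the loop around $U$, reaching $\alpha(\{\infty,k\})$. This takes 3 flips.
- Slide the markers of the two vertices of degree two from slope $\infty$ to slope $k$. Either direction works, so this takes 2 flips.

The result is ready for $(k,\infty)=T^kJ(\infty,0)$, at cost $8+\ell(k-1)$. Lemma 2 applies by (2) and the third inequality in (3). ∎

## 6. Proof of Theorem A

The exchange graph of a disconnected diagram is the product of those of its components. By Lemma 1 we may therefore assume that the diagram is connected.

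Suppose $B$ is mutation-finite and not of polynomial growth. By [FeST1–3] and [FSTT, Theorem 1.1], its diagram comes from a surface or orbifold as in Proposition 6, or has one of the types in Proposition 3. So $\lambda>5/4$.

Now suppose $B$ is mutation-infinite. We show $\lambda\ge2$ by a rank three argument, as in [FeST1, §8]. The real skew-symmetric matrix $s_{ij}=\operatorname{sgn}(b_{ij})\sqrt{|b_{ij}b_{ji}|}$ is conjugate to $B$ by a positive diagonal matrix, and mutates by the usual rule. After mutations we may assume $s_{12}=w>2$. Restrict to $1$, $2$ and a vertex $3$ adjacent to one of them.

Put $(u_0,u_1)=(s_{23},s_{31})\neq(0,0)$. Mutating at $1$ and exchanging the names $1,2$ shifts this pair along the two-sided sequence defined by
$$u_{j+1}+u_{j-1}=w[u_j]_+.$$
Some $u_j$ is positive, since otherwise all would vanish. One of its neighbours is then larger, and in that direction the sequence increases to infinity.

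We thus reach an oriented triangle whose entries $a,b,c$ satisfy $2\le a,b<c$. Mutation at either end of the heaviest arrow gives another such triangle, with new heaviest entry $bc-a$ or $ac-b$. The previous seed is recovered by mutating at the vertex opposite the new heaviest arrow. Hence $r$ such steps reach $2^r$ distinct seeds. ∎

## 7. Proof of Theorem B

The lower bound is Proposition 6. For the upper bound we count flips of unmarked edges and slides separately.

Fix a triangulation $s_0$ that shrinks to $\alpha(e_0)$. For any triangulation $s$, choose a Farey edge $e=e(s)$ such that $s$ shrinks to a vertex of $Y$ indexed by $e$, or by a triangle containing $e$. Define $k_i,q_i$ as in §4.2.

**Flips of unmarked edges.** Put $g(1)=2$ and $g(k)=3+\lceil k/2\rceil$ for $k\ge2$. Then $f(k+j)\ge g(k)+j$ for $j=0,1,2$. Each element of $I$ in Lemma 5 has two neighbours outside $I$, so $D\ge\sum_i g(k_i)$. A path from $s_0$ to $s$ therefore contains at least $\sum g(k_i)-3$ flips of unmarked edges.

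**Slides.** Call two slopes *close* if their primitive vectors have determinant at most $2$ in absolute value. By Lemma 4, the slopes in any triangulation are pairwise close. So the slope of a marker changes only during its slides, and each time to a close slope.

We retract all slopes onto $\{q_0,\dots,q_{h+1}\}$ as follows. Fix each $q_i$. Send the open interval between $q_{i-1}$ and $q_{i+1}$ not containing $q_i$ to $q_i$. Send the two remaining intervals, behind $e_0$ and $e$, to $q_0$ and $q_{h+1}$.

This retraction preserves closeness. The claim is immediate unless the two slopes lie strictly on opposite sides of some edge $\{q_j,q_{j+1}\}$. Normalise that edge to $\{0,\infty\}$. Close slopes of opposite signs must be $1$ and $-1$. Their images lie in $\{0,\infty,1,-1\}$, whose members are pairwise close.

For $i<j$, the determinant of $q_i,q_j$ is, up to sign, the continuant of $(k_{i+1},\dots,k_{j-1})$. This is at most $2$ only for the words $\varnothing,(1),(2),(1,1)$. Cut $(k_1,\dots,k_h)$ from the left into blocks of the forms
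$$(k)\ \ (k\ge3),\qquad (1,k)\ \ (k\ge2),\qquad (2,k)\ \ (k\geq1),\qquad(1,1,k)\ \ (k\geq1).$$
The remainder is one of $\varnothing,(1),(2),(1,1)$. Let $\nu$ be the number of blocks. No step between close pivots skips an entire block. So each of the four markers slides at least $\nu-O(1)$ times, and
$$d(s_0,s)\ge\sum_i g(k_i)+4\nu-O(1). \tag{6}$$

**Counting.** Put $G=\sum_{k\ge3}x^{g(k)}=2x^5/(1-x)$. For the weight in (6), the generating function of one block is
$$x^4\Big[G+x^2(x^4+G)+2x^4(x^2+x^4+G)\Big].$$
At $x=0.725$ this equals $0.9989\ldots<1$. Hence only $O(0.725^{-r})$ edges occur as $e(s)$ with $d(s_0,s)\le r$.

The triangulations with a given $e(s)$ lie in boundedly many orbits of the group $\mathbb Z^4$ of boundary twists. The pure mapping class group is a central extension of the free group $F_2$ by these twists, so it is $\mathbb Z^4\times F_2$. It acts properly and cocompactly on $\mathcal E$. By the Švarc–Milnor lemma, each $\mathbb Z^4$-orbit meets a ball of radius $r$ in $O(r^4)$ points, uniformly in the orbit.

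Thus $b(r)=O(r^4\,0.725^{-r})$, and $1/0.725<1.38$. ∎

## 8. Proof of Theorem C(a)

By [BG], $\mathcal E$ is the exchange graph of tilting sheaves on a tubular weighted projective line. The automorphism group $\Gamma$ of the cluster category acts on $\mathcal E$. Its action on the vectors $v(X)=\pm(\operatorname{rk}X,\deg X)$ gives a surjection onto $PSL_2(\mathbb Z)$ with finite kernel [BKL, Proposition 7.4; LM].

**The action is proper and cocompact.** The vectors of the summands of a tilting sheaf span $\mathbb R^2$, so stabilisers are finite.

For cocompactness we use standard facts about tubular weighted projective lines [GL, LM]. The Auslander–Reiten translation $\tau$ has finite order $p$ on $K_0\otimes\mathbb R$, and the Euler quadratic form is positive definite on the image of $\tau-1$. Let $X'$ be the component of $[X]$ in that image, along $\ker(\tau-1)$. Riemann–Roch gives
$$\chi(X_1,X_2)=\tfrac1p(\operatorname{rk}X_1\deg X_2-\deg X_1\operatorname{rk}X_2)+\chi(X_1',X_2').$$

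For exceptional sheaves $\chi(X',X')=1$, so the last term is bounded. For two summands of a tilting sheaf with $X_1$ of greater slope than $X_2$, we have $\chi(X_1,X_2)=0$. Thus the vectors of the summands have bounded pairwise determinants. There are finitely many such spanning tuples modulo $SL_2(\mathbb Z)$, and finitely many exceptional sheaves of each slope. So $\Gamma$ has finitely many orbits on $\mathcal E$.

**Purely exponential growth.** It follows that $\mathcal E$ is quasi-isometric to a trivalent tree. Coornaert [Co, Théorème 7.2] proved that for a non-elementary group acting properly and cocompactly on a proper geodesic hyperbolic space, the number of orbit points within distance $r$ lies between two constant multiples of one exponential function. Hence $C^{-1}\lambda^r\le b(r)\le C\lambda^r$.

**Rationality.** We use a version of Cannon's method of cone types [Ca]. Let $\mathcal T$ be the barycentric subdivision of the dual Farey tree. Every finite subgroup of $\Gamma$ fixes a vertex of $\mathcal T$. So there is an equivariant map $\pi$ from seeds to vertices of $\mathcal T$, and it has finite fibres. Choose $L$ such that adjacent seeds have images within distance $L$, and every vertex of $\mathcal T$ is within $L$ of the image.

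Root $\mathcal T$ at $\pi(s_0)$, where $s_0$ is the initial seed. For a non-root vertex $u$, let $H_u$ be the preimage of $u$ and its descendants. Let $K_u$ be the preimage of the $L$-ball about $u$. The sets $K_u$ are nonempty and have bounded size and diameter. Every path from $s_0$ to $H_u$ meets $K_u$. Therefore
$$d(s_0,s)=\min_{t\in K_u}\big(d(s_0,t)+d(t,s)\big)\qquad(s\in H_u\cup K_u). \tag{7}$$

Put $\rho(u)=d(s_0,K_u)$. The *type* of $u$ is the $\Gamma$-orbit of the triple consisting of $u$, its parent, and the function $d(s_0,\cdot)-\rho(u)$ on $K_u$. There are finitely many types.

If $u'$ is a child of $u$, then $K_{u'}\subset H_u\cup K_u$. By (7), the type of $u$ determines the types of its children, the corresponding differences $\rho(u')-\rho(u)\ge0$, and the series
$$F_u(x)=\sum_{s\in H_u}x^{d(s_0,s)-\rho(u)}.$$
Splitting $H_u$ into $\pi^{-1}(u)$ and the sets $H_{u'}$ gives a finite linear system $F=a(x)+A(x)F$, indexed by types, with coefficients in $\mathbb Z_{\ge0}[x]$.

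The matrix $A(0)$ is nilpotent. Otherwise $\rho$ would be constant along an infinite ray, which is impossible because balls in $\mathcal E$ are finite and each seed lies in finitely many $K_u$.

So $\det(1-A(x))$ is an integer polynomial with constant term $1$. It is a denominator for each $F_u$, and hence for $(1-x)\sum b(r)x^r$. This series is therefore rational. By Pringsheim's theorem it has a pole at $1/\lambda$, so $\lambda$ is an algebraic integer. ∎
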